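\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\Knil}{K^{\rm nil}}
\newcommand{\Kinf}{K^{\rm inf}}
\newcommand{\Ncy}{N^{\rm cy}}
\newcommand{\Nsn}{N^{\rm sn}}
\newcommand{\Xsn}{X^{\rm sn}}
\newcommand{\THH}{{\rm THH}}
\newcommand{\TC}{{\rm TC}}
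\newcommand{\Or}{{\rm Or}}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}
\title[$K$-theory of noncommutative monoid algebras]
{Negative and higher $K$-theory of noncommutative monoid algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Weibel's $K$-dimension conjecture to noncommutative monoids.
Let $M$ be a monoid of matrices over $\ov{\Q}$, or a submonoid of a group
which satisfies the Farrell--Jones conjecture (for instance, a hyperbolic,
solvable or braid group). We show that $K_i(R[M]) = 0$ for $i < -d$ if $R$ is
$\Z$ or a commutative Noetherian $\Q$-algebra and $d = \dim R$. We also
compute the homotopy $K$-theory of $R[M]$. When $M$ lies in such a group and $R$
is a regular ring in which the orders of its finite subgroups are invertible, we
determine all $K$-groups of $R[M]$ in terms of the units and the cyclic nerve
of $M$. This yields a noncommutative form of the Gubeladze--Swan theorem on
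$K_0$, and extends Quillen's homotopy invariance to right LCM monoids.
\end{abstract}

\maketitle

\section*{Introduction}
Let $R$ be a commutative Noetherian ring. If $R$ is regular, a polynomial
algebra over $R$ has the same $K$-groups as $R$, by Quillen \cite{Quillen}.
If $R$ is arbitrary of dimension $d$, its $K$-groups vanish below the degree
$-d$. This was conjectured by Weibel \cite{W80} and proved by Kerz, Strunk and
Tamme \cite{KST}. It is an old problem to decide what becomes of these theorems
when the monomials are replaced by the elements of a monoid $M$.

Much is known if $M$ is commutative. Gubeladze \cite{Gub-1} and Swan
\cite{Swan} showed that semi-normality governs $K_0(R[M])$. The higher groups
were studied by Gubeladze \cite{Gub-2} and by Corti\~nas, Haesemeyer, Walker and
Weibel (see \cite{CHWW-1}, \cite{CHWW-2} and \cite{CHWW-3}). Krishna and Sarwar
\cite{KS} proved Weibel's vanishing for partially cancellative torsion-free
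monoids over quasi-excellent $\Q$-algebras, and they expected it to hold for a
much wider class of monoids. All these works rely on the convex geometry of $M$ or
on the algebraic geometry of the spectrum of $R[M]$.

Neither tool exists for a noncommutative monoid, whose algebra is usually
not Noetherian. The free monoids \cite{Gersten} and the graded monoids with regular
Noetherian algebras \cite{Quillen} are understood, and groups are the subject of the
Farrell--Jones conjecture. But as far as we know, even the vanishing of
$K_{-1}(\Q[M])$ was open for submonoids of nilpotent groups. In this paper, we
develop the theory for large classes of noncommutative monoids, which need not be
finitely generated or cancellative.

\subsection{Weibel's conjecture for noncommutative monoids}
We call $G$ a {\it Farrell--Jones group} if it satisfies the $K$-theoretic
Farrell--Jones conjecture with coefficients (see \S~\ref{sec:FJ}). This is a
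theorem for hyperbolic, ${\rm CAT}(0)$, virtually solvable and mapping class
groups (see \cite{Luck}), for Garside groups \cite{HO}, and for $GL_n(\Q)$ and
$GL_n(\F_p(t))$ \cite{Ruping}. It passes to subgroups and directed unions.

Our first two results concern the {\it admissible} monoids of
Definition~\ref{defn:adm}. These are built in layers from finitely many Farrell--Jones
groups, called their structure groups. They include
\begin{itemize}
\item all submonoids of a Farrell--Jones group $G$, with structure group $G$;
\item all multiplicative monoids of $n \times n$ matrices, singular or not, over
a field which is algebraic over $\Q$ or $\F_p(t)$;
\item the quotients of these monoids by arbitrary ideals.
\end{itemize}

Two idempotents $e, f \in M$ are called equivalent if $e = ab$ and $f = ba$ for
some $a, b \in M$. We let $G_e$ be the group of units of the monoid $eMe$. In the
sums below, $e$ runs through representatives of the classes of idempotents. If $M$
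lies in a group, there is only the term $e = 1$, and $G_1$ is the group of units $U(M)$.

\begin{thm}\label{thm:MT-1}
Let $M$ be an admissible monoid and $R$ a commutative Noetherian ring of
dimension $d$. Suppose that at least one of the following is true.
\begin{enumerate}
\item $R$ contains $\Q$.
\item $R = \Z$.
\item The structure groups of $M$ are torsion-free.
\end{enumerate}

Then $K_i(R[M]) = 0$ for $i < -d$. If $d \ge 1$, we also have
$K_{-d}(R[M]) \cong \bigoplus_e K_{-d}(R[G_e])$, and in case $(3)$ each
summand is $K_{-d}(R)$. If $R$ is regular and $(1)$ or $(3)$ holds, then
$K_i(R[M]) = 0$ for all $i < 0$.
\end{thm}

The monoids of \cite[Theorem~0.1]{KS} are those with structure
group $\Z^r$, and their quotients. For Weibel's homotopy $K$-theory \cite{W89}, we
have a formula in all degrees.

\begin{thm}\label{thm:MT-2}
For an admissible monoid $M$ and any commutative ring $R$, there is a natural
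isomorphism $\bigoplus_e KH_i(R[G_e]) \xrightarrow{\cong} KH_i(R[M])$ for all $i \in \Z$.
\end{thm}

\subsection{Higher $K$-theory}
Let $M$ be a submonoid of a group $G$. The non-units of $M$ form an ideal, so
that $K(R[M]) \simeq K(R[U(M)]) \oplus \wt{K}(R[M])$. We shall compute the second summand.

The cyclic nerve $\Ncy(M)$ is the cyclic set whose $n$-simplices are the
words $(g_0, \ldots, g_n)$ in $M$. We let $\Nsn(M) \subset \Ncy(G)$ consist
of the words $(g_0, \ldots, g_n)$ in $G$ such that
\[
g_a g_{a+1} \cdots g_{a+l} \in M \quad \mbox{for all } a \mbox{ and all } l \gg 0,
\]
the indices being read modulo $n+1$. Its set of vertices
$sn(M) = \{g \in G \mid g^k \in M \mbox{ for all } k \gg 0\}$ is the usual
semi-normalization if $G$ is abelian. In general, $sn(M)$ need not be a monoid,
but $\Nsn(M)$ is still a cyclic set containing $\Ncy(M)$. We put
$Y(M) = |\Nsn(M)|/|\Ncy(M)|$. Its suspension spectrum is a cyclotomic spectrum
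(see \S~\ref{sec:nerve}).

\begin{thm}\label{thm:MT-3}
Let $M$ be a submonoid of a Farrell--Jones group $G$. Let $R$ be a regular ring
in which the order of every finite subgroup of $G$ is invertible. Then there is a map
\[
\tau\colon \wt{K}(R[M]) \to \Sigma^{-1}\TC\big(\THH(R) \otimes Y(M)\big)
\]
which is an equivalence modulo every prime. If $\Q \subset R$, there is an equivalence
\[
\wt{K}(R[M]) \simeq \big({\rm HH}(R/\Q) \otimes Y(M)\big)_{hS^1}.
\]
In particular, for all $i \in \Z$,
\[
K_i(\Q[M]) \cong K_i(\Q[U(M)]) \oplus H^{S^1}_i\big(|\Nsn(M)|, |\Ncy(M)|; \Q\big).
\]
\end{thm}

Here $H^{S^1}_*$ is Borel equivariant homology. The second formula also gives
$\wt{K}(R[M]) \otimes \Q$ for general $R$ (see Remark~\ref{remk:rational}).

\subsection{$K_0$ and homotopy invariance}
We give two applications. The first extends the Gubeladze--Swan theorem on $K_0$.

\begin{thm}\label{thm:MT-4}
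For a submonoid $M$ of a torsion-free Farrell--Jones group, the following are equivalent.
\begin{enumerate}
\item $K_0(R) \xrightarrow{\cong} K_0(R[M])$ for every regular ring $R$.
\item Every finitely generated projective $\Q[M]$-module is stably free.
\item For every $g \in sn(M)$, there are $a \in M$ and $k \ge 0$ such that
$a^{-1}ga \in M$ and $a^{-1}g^k \in M$.
\end{enumerate}
\end{thm}

In the language of Williams \cite{Williams}, (3) says that each element of $sn(M)$
is shift equivalent to an element of $M$. It holds if $sn(M) = M$. The converse is
true in abelian groups, but it fails in the Heisenberg group (see Example~\ref{exm:Heis}).

A monoid $M$ is called {\it right LCM} if $aM \cap bM$ is empty or of the form $cM$ for all
$a, b \in M$.

\begin{thm}\label{thm:MT-5}
Let $M$ and $R$ be as in Theorem~\ref{thm:MT-3}. If $M$ is right LCM, then
$K_i(R[U(M)]) \xrightarrow{\cong} K_i(R[M])$ for all $i \in \Z$.
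\end{thm}

Thus $K_*(R[M]) \cong K_*(R)$ for every regular $R$ if $M$ is a positive braid monoid, a
Garside monoid, or the positive cone of a left ordering of a Farrell--Jones group.
If $M$ consists of the $n \times n$ integer matrices of non-zero determinant, we get
$K_*(\Q[M]) \cong K_*(\Q[GL_n(\Z)])$.

\begin{remk}
Our method needs a group, and a cancellative monoid need not embed in one. We have also
proved Theorem~\ref{thm:MT-3} only for submonoids of groups. On the other hand,
the conclusions of the first two theorems make sense for all monoids. This suggests the following.
\end{remk}

\begin{ques}
Is Theorem~\ref{thm:MT-2} true for every monoid $M$? Is $K_i(\Q[M]) = 0$ for every
monoid $M$ and every $i < 0$?
\end{ques}

\subsection{Outline of proofs}
A submonoid $M \subset G$ is the quotient by $G$ of the set $G$ ordered by divisibility.
In \S~\ref{sec:prelim}, we use this ordered set as a coefficient system in the
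Farrell--Jones conjecture. This replaces $G$ by its virtually cyclic subgroups, and
$M$ by categories with many objects. In \S~\ref{sec:rays}, we break these categories
into pieces which we call rays, and compare each ray with a twisted polynomial
algebra by a conductor square.

We prove Theorems~\ref{thm:MT-1} and~\ref{thm:MT-2} in \S~\ref{sec:Weibel}. The algebra
of a non-cancellative layer need not be graded by its structure group. We show that it is a
nilpotent extension of a left ideal in an algebra which is so graded, and use excision for one-sided
ideals. In \S~\ref{sec:higher}, we compute the $K$-theory of a ray by the cyclotomic
trace and assemble the answers. The applications are in \S~\ref{sec:appl}.

Several of these ideas have precedents. Cuntz, Echterhoff and Li \cite{CEL} applied the Baum--Connes
conjecture for an enveloping group to semigroup $C^*$-algebras (see \cite{CL} for related
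work on Steinberg algebras). Davis \cite{Davis} used the Farrell--Jones conjecture for
$\Z^n$ to decompose Nil groups along rays. For normal commutative monoids, $\Nsn(M)$ is
essentially the cyclic set $\wt{\Omega}$ of \cite{CHWW-2}, and for plane cusps a formula of the type of
Theorem~\ref{thm:MT-3} is due to Hesselholt \cite{Hess}. The layers of a matrix monoid are
classical (see \cite{Okninski}), and Lemma~\ref{lem:Y-descent} follows the argument for
groups in \cite{LRRV}.

\section{Monoids, excision and descent}\label{sec:prelim}
This section contains the definitions and the known results on which our proofs depend,
together with a lemma on left ideals.

Throughout, $R$ is a commutative ring, and regular rings are Noetherian.
A spectrum is $n$-connective if its homotopy groups vanish below the degree $n$.
We let $K$ be non-connective $K$-theory. We let $\Knil$ and $\Kinf$ be the homotopy fibers of
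$K \to KH$ and of the cyclotomic trace $K \to \TC$. For a small category $\sC$, we let
$R[\sC]$ be its $R$-linearization, and view it as a ring if $\sC$ has finitely many objects.
We compose morphisms from left to right. The functors $K$, $KH$ and $\Knil$ commute with filtered colimits.

\subsection{Admissible monoids}
Let $G$ be a group, $X$ and $Y$ sets, and $(p_{yx})$ a $Y \times X$ matrix with entries in
$G \cup \{0\}$. The associated {\it Rees matrix semigroup} is $(X \times G \times Y) \cup \{0\}$,
where $0$ is a zero element and
\[
(x,g,y)(x',g',y') = (x, \, g\,p_{yx'}\,g', \, y').
\]
The right side means $0$ if $p_{yx'} = 0$. Ideals of semigroups are two-sided and may be empty.
The quotient by an ideal collapses it to a point.

\begin{defn}\label{defn:adm}
Let $N$ be a monoid with a chain of ideals
$\emptyset = I_{-1} \subset I_0 \subset \cdots \subset I_r = N$. Its {\it layers} are the semigroups
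$(I_a \setminus I_{a-1}) \cup \{0\}$, in which a product lying in $I_{a-1}$ is put equal to $0$.
Suppose that the $a$-th layer embeds, preserving $0$, in a Rees matrix semigroup over a
Farrell--Jones group $G_a$. We then call $N$ and all its quotients by ideals {\it admissible},
with structure groups $G_0, \ldots, G_r$.
\end{defn}

A submonoid of a group has one layer. If $N$ is a monoid of $n \times n$ matrices over a field $k$, let
$I_a$ consist of its elements of rank at most $a$. Choose an $n \times a$ matrix $A_x$ with image $x$
for each subspace $x$ of dimension $a$, and an $a \times n$ matrix $B_y$ with kernel $y$ for each
subspace $y$ of codimension $a$. A matrix of rank $a$ is uniquely $A_x g B_y$ with $g \in GL_a(k)$.
We get the required embedding by taking $p_{yx} = B_yA_x$ if this is invertible, and $p_{yx} = 0$ otherwise.
If $k$ is algebraic over $k_0 = \Q$ or $\F_p(t)$, then $GL_a(k)$ is a directed union of subgroups of the
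groups $GL_m(k_0)$. Hence $N$ is admissible.

\subsection{Excision}
Let $E$ be one of the above theories. For an $R$-algebra $A$, possibly without unit, we put
$A^+ = R \oplus A$ and let $E(A)$ be the fiber of $E(A^+) \to E(R)$. For the following, see \cite{W89},
\cite{DGM} and \cite[\S~3]{LT} for (1), and \cite{Bass} for (2).

\begin{prop}\label{prop:exc}
Let $I$ be a two-sided ideal of $A$.
\begin{enumerate}
\item For $E = KH$ or $\Kinf$, we have $E(I) \simeq E(A,I)$. This is zero if $I$ is nilpotent.
\item For $i \le 0$, we have $K_i(I) \cong K_i(A,I)$. This is zero if $I$ is nilpotent.
\end{enumerate}
In particular, $\Knil_i(I) \cong \Knil_i(A,I)$ for $i < 0$.
\end{prop}

We call a homomorphism $f$ of $R$-algebras a {\it lower equivalence} if $KH(f)$ is an equivalence
and the fiber of $K(f)$ is $0$-connective. It then induces an isomorphism on $\Knil_i$ for $i<0$.
A surjection with nilpotent kernel is an example.

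\begin{lem}\label{lem:left}
If $L$ is a left ideal in a unital $R$-algebra $\Lambda$, then the inclusion of $L$ in $J = L\Lambda$
is a lower equivalence.
\end{lem}
\begin{proof}
Let $e$ be an idempotent in a ring $\Gamma$. By the localization theorem, the cofiber of
$K(e\Gamma e) \to K(\Gamma)$ is $K(B)$, where $B$ is a dg algebra whose underlying complex is the cone of
$\Gamma e \otimes^{\mathbb L}_{e\Gamma e} e\Gamma \to \Gamma$. The same holds for $KH$. As $B$ is connective
with $H_0(B) = \Gamma/\Gamma e\Gamma$, the map $B \to \Gamma/\Gamma e\Gamma$ is an equivalence on $KH$ and
has $2$-connective fiber on $K$ (see \cite[\S\S~2, 3]{LT}). Suppose now that $\Gamma \subset \Gamma'$
induces an isomorphism $\Gamma/\Gamma e\Gamma \cong \Gamma'/\Gamma' e\Gamma'$. Then the induced map on the above
cofibers is an equivalence for $KH$, and has $1$-connective fiber for $K$.

We apply this to
\[
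\Gamma = \begin{pmatrix} L^+ & \Lambda \\ L & \Lambda \end{pmatrix} \subset
\Gamma' = \begin{pmatrix} J^+ & \Lambda \\ J & \Lambda \end{pmatrix}.
\]
For the lower diagonal idempotent, both corners are $\Lambda$ and both quotients are $R$. Hence
$\Gamma \to \Gamma'$ is an equivalence on $KH$ and has $1$-connective fiber on $K$. For the upper diagonal
idempotent, the corners are $L^+$ and $J^+$, and both quotients are $\Lambda/J$. So $L^+ \to J^+$ is an
equivalence on $KH$. Its fiber on $K$ is the fiber of a map of $1$-connective spectra, and is thus $0$-connective.
\end{proof}

\subsection{Preorders and the Farrell--Jones conjecture}\label{sec:FJ}
A {\it $G$-preorder} is a preordered set $P$ with a free, order preserving action of a group $G$.
We let $P/G$ be the category whose objects are the orbits of points and whose morphisms are the orbits
of pairs $x \le y$. A submonoid $M \subset G$ is $P/G$, where $P = G$ and
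\begin{equation}\label{eqn:div}
x \le y \iff x^{-1}y \in M.
\end{equation}
More generally, let $X \times G \times X$ be the groupoid with object set $X$ and composition
$(x,g,x')(x',g',x'') = (x,gg',x'')$. A subcategory $\sC$ with the same objects is $P/G$, where $P = G \times X$
and $(g,x) \le (g',x')$ if $(x,g^{-1}g',x') \in \sC$.

We write $x \sim y$ if $x \le y \le x$, and let $P^\sim$ be $P$ with the preorder $\sim$. Then $P^\sim/G$ is the
groupoid of isomorphisms of $P/G$. We let $\wt{E}(P/G)$ be the cofiber of $E(R[P^\sim/G]) \to E(R[P/G])$.
This map is split, because the non-invertible morphisms span an ideal.

We give a $G$-set $T$ the discrete order. Then $P \times T$ is a $G$-preorder and $(P \times G/V)/G = P/V$.
All functoriality in the orbit $G/V$ will be understood through this identification. We call a group
{\it finite-by-cyclic} if it is finite or of the form $F \rtimes \Z$ with $F$ finite. We let $\Or(G)$ be the
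category of the $G$-sets $G/V$ with $V$ finite-by-cyclic.

A group $G$ is a Farrell--Jones group if, for every additive category $\sA$ with $G$-action, the map
\[
\hocolim_{T \in \Or(G)} K(\sA *_G T) \to K(\sA *_G {\rm pt})
\]
is an equivalence \cite{BR}. The usual formulation allows all virtually cyclic subgroups. It is equivalent
to this one by the theorem of Davis, Quinn and Reich \cite[\S~1]{DQR}, which holds with coefficients.

\begin{lem}\label{lem:descent}
Let $G$ be a Farrell--Jones group and $P$ a $G$-preorder. For $E = K, KH$ or $\Knil$, the map
$\hocolim_{\Or(G)} E(R[P/V]) \to E(R[P/G])$ is an equivalence. The same holds for $\wt{E}$.
\end{lem}
\begin{proof}
Let $\sA$ be the additive hull of $R[P]$. The category $\sA *_G T$ is additively generated by the pairs
$(x,t) \in P \times T$. The morphisms from $(x,t)$ to $(y,t')$ form the free $R$-module on the elements $g \in G$ with
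$gt = t'$ and $gx \le y$. Hence $\sA *_G T$ is naturally equivalent to the additive hull of $R[(P \times T)/G]$.
This proves the lemma for $K$. We get it for $KH$ by applying this to the rings $R[\Delta^n]$ and realizing.
The other cases follow by taking fibers and cofibers.
\end{proof}

\section{The case of a finite-by-cyclic group}\label{sec:rays}
In this section, $V$ is a finite-by-cyclic group and $P$ is an arbitrary $V$-preorder. Our goal is to
describe the lower $K$-theory of $R[P/V]$.

\subsection{Blocks and rays}
We write $x \sqsubseteq y$ if $x \le y \le vx$ for some $v \in V$. The classes of the equivalence relation generated by
$\sqsubseteq$ are the {\it blocks} of $P$. They are permuted by $V$, and a block $Q$ with stabilizer $W$ is a
$W$-preorder. We let $P^\circ$ be $P$ with only those relations $x \le y$ for which $x$ and $y$ lie in one block.
Thus $P^\circ/V = \coprod Q/W$, where $Q$ runs through representatives of the orbits of blocks. These definitions
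make sense for any group. Applied to $P \times T$, they are functorial in $T \in \Or(G)$.

\begin{lem}\label{lem:blocks}
The functor $R[P^\circ/V] \to R[P/V]$ induces an equivalence on $K$ and $KH$.
\end{lem}
\begin{proof}
Given $x \le y$, there is a morphism from $Vy$ to $Vx$ exactly when $x \sqsubseteq y$. It follows that the orbits
of two points in one block have morphisms to each other, and that the categories $Q/W$ are the strongly connected
components of $P/V$. By passing to a filtered colimit, we may assume that there are finitely many objects.
Then $R[P/V]$ is a block triangular ring with diagonal $R[P^\circ/V]$, and we conclude by additivity.
\end{proof}

\begin{defn}
Let $W$ be a group with a surjection $\deg\colon W \to \Z$ whose kernel $F$ is finite. A non-empty
$W$-preorder $Q$ is a {\it ray} if, for all $x, y \in Q$, we have $x \le wy$ when $\deg w \gg 0$ and
$x \not\le wy$ when $\deg w \ll 0$. A ray is {\it finite} if it has finitely many $W$-orbits.
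\end{defn}

A ray is a single block, and it is the directed union of the finite rays in it. In a ray, $x \le wx$ implies
$\deg w \ge 0$, as one sees by taking powers of $w$.

\begin{lem}\label{lem:dichotomy}
A block $Q$ of $P$ is either a class of the relation $\sim$, or a ray for its stabilizer $W$.
\end{lem}
\begin{proof}
For $x \in P$, the set $S_x = \{v \in V \mid x \le vx\}$ is a submonoid of $V$. Suppose first that $S_x$ is a
group for all $x \in Q$. If $x \in Q$ and $x \le y \le vx$, then $v^{-1} \in S_x$, so that $vx \le x$ and $x \sim y$.
Hence $Q$ is a $\sim$-class.

Otherwise, there are $x \in Q$ and $z \in S_x$ with $z^{-1} \notin S_x$. No negative power of $z$ lies in $S_x$,
so $z$ has infinite order. Replacing it by a power, we can assume that $z$ is central in $V$. We claim that $Q$ is equal to
\[
Q' = \{y \in P \mid z^{-n}x \le y \le z^nx \mbox{ for some } n \ge 0\}.
\]
For $y$ and $n$ as in this formula, we have $z^{-n}x \sqsubseteq y$ and $z^{-n}x \sqsubseteq x$. Thus $Q' \subset Q$.

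Moreover, $S_y$ contains no negative power $z^{-m}$, since otherwise $z^{2n-km} \in S_x$ for all $k \ge 1$.
As $z$ generates a subgroup of finite index, each $v \in S_y$ therefore has a positive power equal to $z^l$
with $l \ge 0$. This gives
\[
z^{-l}y \le v^{-1}y \le y \le vy \le z^ly.
\]
If $y \sqsubseteq y'$, then $y \le y' \le vy$ for some $v \in S_y$. If $y' \sqsubseteq y$, then
$v^{-1}y \le y' \le y$ for some $v \in S_y$. In both cases $y' \in Q'$, and the claim follows.

In particular, $z \in W$. Let $\deg\colon W \to \Z$ be the surjection with finite kernel for which $\deg z > 0$.
By the claim, any $y, y' \in Q$ satisfy $y \le z^my'$ for $m \gg 0$ and not for $m \ll 0$. We finish by
applying this to $y$ and $wy'$, where $w$ runs through the finitely many coset representatives of $\langle z \rangle$ in $W$.
\end{proof}

Consequently, for $E = K$ or $KH$, we have
\begin{equation}\label{eqn:sum}
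\wt{E}(P/V) \simeq \bigoplus \wt{E}(Q/W),
\end{equation}
where the sum is over the orbits of those blocks which are rays.

\subsection{The conductor square of a ray}\label{sec:cond}
Let $Q$ be a ray. We fix $x_0 \in Q$ and define the height
$h(x) = \min\{\deg w \mid x \le wx_0\}$. It is monotone and $h(wx) = \deg w + h(x)$. We let $\ov{Q}$ be the
set $Q$ with the preorder $h(x) \le h(y)$. This is again a ray, and the identity $Q \to \ov{Q}$ is monotone.

Every orbit has a point of height zero. Hence $\ov{Q}/W$ is equivalent to the monoid
$W_+ = \{w \mid \deg w \ge 0\}$. Its algebra is a twisted polynomial algebra $R[F]_\alpha[t]$, where $\alpha$ is an automorphism of $F$.
We write $K(R[F]_\alpha[t]) = K(R[F]) \oplus NK(R[F];\alpha)$.

\begin{prop}\label{prop:ray}
The following hold for a finite ray $Q$.
\begin{enumerate}
\item $\wt{KH}(Q/W) = 0$.
\item The map $\wt{K}^{\rm inf}(Q/W) \to \wt{K}^{\rm inf}(\ov{Q}/W)$ is an equivalence.
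\item $\wt{K}_i(Q/W) \cong NK_i(R[F];\alpha)$ for $i < 0$.
\item Suppose that $R$ is regular, that $W$ is generated by an element $w$ of degree one, and that $x \le wx$ for some
$x \in Q$. Then $\wt{K}_0(Q/W) = 0$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose representatives $x_1, \ldots, x_r$ of height zero for the orbits. Then $A = R[Q/W]$ is the subring of
$\ov{A} = R[\ov{Q}/W] = M_r(R[W_+])$ spanned by the matrices $wE_{ab}$ with $x_a \le wx_b$. We choose $n \ge 1$ such that
$x_a \le wx_b$ for all $a, b$ whenever $\deg w \ge n$. The span $J$ of the $wE_{ab}$ with $\deg w \ge n$ is a
common ideal of $A$ and $\ov{A}$.

Let $A_+ \supset J$ be the ideal spanned by the non-invertible morphisms, so that $\wt{E}(Q/W) \simeq E(A, A_+)$.
Only $r|F|n$ points of $Q$ have height in $[0,n)$. A strictly increasing chain which starts at height zero therefore
reaches height $n$ after at most that many steps. Hence $A_+/J$ is nilpotent. The same is true for $\ov{A}$.
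For $E = KH$ or $\Kinf$, Proposition~\ref{prop:exc} now gives equivalences
\[
\wt{E}(Q/W) \xleftarrow{\simeq} E(A,J) \xrightarrow{\simeq} E(\ov{A},J) \xrightarrow{\simeq} \wt{E}(\ov{Q}/W).
\]
This proves (2). It also proves (1), because a positively graded ring has the same $KH$ as its degree zero part.
For $E = K$, the same maps are isomorphisms in negative degrees, and $K_0(J) \to K_0(A,A_+)$ is surjective. This proves (3).

In (4), we can take $x = x_1$. The first diagonal corner of $A$ is then $R[w]$, and $J = M_r(J_1)$ with
$J_1 = w^nR[w]$. The surjection $K_0(J_1) \cong K_0(J) \to K_0(A,A_+)$ factors through
$K_0(wR[w]) = NK_0(R) = 0$.
\end{proof}

\subsection{The coefficient ring}\label{sec:coeff}
We now let $R$ be Noetherian of dimension $d$. We say that a group $G$ {\it satisfies $(\ast)$} if $\Q \subset R$, or
$R = \Z$, or $G$ is torsion-free. If $R$ is regular and the first or the last condition holds, we allow ourselves
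to replace $d$ by $0$. We put $j = \min(-d,-1)$.

\begin{lem}\label{lem:coeff}
If $V$ satisfies $(\ast)$, then $K(R[V])$ and $KH(R[V])$ are $(-d)$-connective and $\Knil(R[V])$ is
$(j+1)$-connective. If $V = F \rtimes_\alpha \Z$, then $NK(R[F];\alpha)$ is also $(j+1)$-connective.
\end{lem}
\begin{proof}
Let $F$ be the maximal finite subgroup of $V$. It is enough to prove the following.
\begin{enumerate}
\item[(a)] $K_i(R[F]) = 0$ for $i < -d$.
\item[(b)] $K_i(R[F][t_1, \ldots, t_n])/K_i(R[F]) = 0$ for $i \le j$ and all $n$.
\item[(c)] $NK_i(R[F];\alpha) = 0$ for $i \le j$ and all automorphisms $\alpha$ of $F$.
\end{enumerate}
Indeed, by (b), $\Sigma\Knil(R[F])$ is the realization of a simplicial spectrum whose terms are $(j+1)$-connective and whose
term of degree zero vanishes. So $\Knil(R[F])$ is $(j+1)$-connective. For infinite $V$, we use the decomposition
\[
K(R[V]) \simeq K(R[F])_{h\Z} \oplus NK(R[F];\alpha) \oplus NK(R[F];\alpha^{-1})
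\]
of \cite{LS}. It is natural in $R$, so it remains valid with $\Knil$ in place of $K$ in the first two spectra.
The assertion on $KH$ follows from those on $K$ and $\Knil$.

If $R$ is regular and $|F|$ is invertible in it, all rings in question are regular Noetherian and have no negative
$K$-groups. If $F$ is trivial, (a)--(c) are \cite[Theorem~B]{KST}. If $R = \Z$, then (a) is in \cite{Carter}.
In this case, (c) holds because $K_i(\Z[F]) \to K_i(\Z[F \rtimes_\alpha \Z])$ is surjective for $i < 0$
by \cite[Theorem~2.1]{FJ}. We get (b) from the Mayer--Vietoris sequence for the conductor square of $\Z[F]$ in a
maximal order, since its other three rings are regular modulo a nilpotent ideal.

Finally, let $\Q \subset R$. Then $R[F]$ is a smooth and proper $R$-algebra, and (a) is \cite[Theorem~1.1]{Stapleton}.
The groups in (b) and (c) are reduced $K$-groups of positively graded $\Q$-algebras, hence are $\Q$-vector spaces \cite{W87}.
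By the transfer, we can replace $R$ by $R' = R \otimes_\Q L$, where $L$ is a number field such that $L[F]$ is a
product of matrix algebras over $L$. Now (b) follows from \cite{KST} for $R'$. The ring $L[F]_\alpha[t]$ is the tensor algebra
of an invertible bimodule over $L[F]$. It is therefore graded Morita equivalent to a product of path algebras of
oriented cycles. The path category of an oriented $m$-cycle is $Q/W$ for the ray $Q = \Z$, $W = m\Z$.
By Proposition~\ref{prop:ray}(3), the group in (c) is a sum of copies of $NK_i(R')$, which vanishes by \cite{KST}.
\end{proof}

\section{Weibel's conjecture for admissible monoids}\label{sec:Weibel}
We prove Theorems~\ref{thm:MT-1} and~\ref{thm:MT-2} in three steps. We treat the categories $P/G$, then a single
layer, and then a chain of ideals. Whenever $(\ast)$ is assumed, $d$ and $j$ are as in \S~\ref{sec:coeff}.

\subsection{Subcategories of groupoids}

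\begin{prop}\label{prop:cat}
Let $G$ be a Farrell--Jones group and $P$ a $G$-preorder.
\begin{enumerate}
\item The map $KH(R[P^\sim/G]) \to KH(R[P/G])$ is an equivalence.
\item If $G$ satisfies $(\ast)$, then $KH(R[P/G])$ is $(-d)$-connective and $\Knil(R[P/G])$ is $(j+1)$-connective.
\item If $G$ is torsion-free, then $K_{-d}(R) \cong K_{-d}(R[G])$.
\end{enumerate}
\end{prop}
\begin{proof}
Homotopy colimits preserve connectivity. By Lemma~\ref{lem:descent}, we can thus assume in (1) and (2) that $G = V$ is
finite-by-cyclic. Part (1) follows from \eqref{eqn:sum} and Proposition~\ref{prop:ray}(1). It gives
\begin{equation}\label{eqn:nil}
\Knil(R[P/V]) \simeq \Knil(R[P^\sim/V]) \oplus \wt{K}(P/V).
\end{equation}
The groupoid $P^\sim/V$ is equivalent to a disjoint union of subgroups of $V$. Part (2) now follows from
\eqref{eqn:sum}, Proposition~\ref{prop:ray}(3) and Lemma~\ref{lem:coeff}.

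In (3), the subgroups $V$ are trivial or infinite cyclic. Each $K(R[V])$ is $(-d)$-connective, and the augmentation
identifies $K_{-d}(R[V])$ with $K_{-d}(R)$, by the fundamental theorem and \cite[Theorem~B]{KST} (or regularity).
Hence $K_{-d}(R[G])$ is the colimit of the constant functor $K_{-d}(R)$ on the connected category $\Or(G)$.
\end{proof}

\subsection{A single layer}
Let $S$ be a semigroup with zero. We let $R_0[S]$ be its semigroup algebra modulo the span of the zero element.
We let $\sG(S)$ be the groupoid whose objects are the non-zero idempotents of $S$, a morphism from $e$ to $f$ being an
element $a \in eSf$ such that $ab = e$ and $ba = f$ for some $b \in fSe$. The projective modules $e R_0[S]^+$ define a natural map
\[
\mu_S\colon KH(R[\sG(S)]) \to KH(R_0[S]).
\]
We consider two properties of $S$.
\begin{enumerate}
\item[(A)] $\mu_S$ is an equivalence.
\item[(B)] $KH(R_0[S])$ is $(-d)$-connective and $\Knil(R_0[S])$ is $(j+1)$-connective.
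\end{enumerate}
Both pass to directed unions.

\begin{prop}\label{prop:layer}
Let $S$ be a subsemigroup containing $0$ of a Rees matrix semigroup $(X \times G \times Y) \cup \{0\}$ over a
Farrell--Jones group. Then $S$ has property {\rm (A)}. It has property {\rm (B)} if $G$ satisfies $(\ast)$.
\end{prop}
\begin{proof}
By passing to a directed union, we can assume that $X$ is finite. We put
\[
\sJ = \{(x, \, g\,p_{yx'}, \, x') \mid (x,g,y) \in S, \ p_{yx'} \neq 0\} \subset X \times G \times X.
\]
This set is closed under composition. By adding all identities, we get a subcategory $\sC$ of the groupoid
$X \times G \times X$, in which $\sJ$ is an ideal. Proposition~\ref{prop:cat} applies to
$\Lambda = R[\sC] \subset M_X(R[G])$.

We define a homomorphism
\[
\rho\colon R_0[S] \to \Lambda, \qquad \rho(x,g,y) = \sum_{x' \in X} g\,p_{yx'}E_{xx'}.
\]
For $u \in R_0[S]$, the product $u \cdot (x',g',y')$ is $\sum_x (x, \rho(u)_{xx'}g', y')$, where we extend the middle
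entry linearly. Hence the kernel of $\rho$ has square zero. Let $L$ be its image, and let $s = (x,g,y)$ and $s'$ be in $S$.
Then $E_{xx}\rho(s')$ is $\rho(s')$ or $0$, and $g\,p_{yx'}E_{xx'}\rho(s')$ is $\rho(ss')$ or $0$. So $L$ is a left ideal
of $\Lambda$. Since $\rho(s)E_{x'x'} = g\,p_{yx'}E_{xx'}$, we have $L\Lambda = R[\sJ]$. By Lemma~\ref{lem:left}, the map
$\rho\colon R_0[S] \to R[\sJ]$ is a lower equivalence.

Let $X_1$ be the set of objects whose identity lies in $\sJ$. The quotient map
$\Lambda \to \Lambda/R[\sJ] = R^{X \setminus X_1}$ is split by the diagonal matrices. Hence $KH_i(R[\sJ])$, and
$\Knil_i(R[\sJ])$ for $i < 0$, are direct summands of the corresponding groups of $\Lambda$. This proves (B).

An isomorphism of $\sC$ other than an identity lies in $\sJ$, so its source and target lie in $X_1$. The groupoid of
isomorphisms of $\sC$ is therefore the disjoint union of its full subgroupoid $\sC_1$ on $X_1$ and the discrete set
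$X \setminus X_1$. By Proposition~\ref{prop:cat}(1), the map $KH(R[\sC_1]) \to KH(R[\sJ])$ is an equivalence.

It remains to compare $\sC_1$ with $\sG(S)$. The non-zero idempotents of $S$ are its elements of the form
$e = (x, p_{yx}^{-1}, y)$, and $X_1$ is the set of their first entries. Let $f = (x', p_{y'x'}^{-1}, y')$ be another one. We define
\[
\theta\colon eSf \setminus \{0\} \to \sC(x,x'), \qquad \theta(x,g,y') = (x, \, g\,p_{y'x'}, \, x').
\]
These maps preserve identities and composition, and are injective. They are surjective because
$\sC(x,x') \subset \sJ$, and the morphism $(x, g\,p_{y''x'}, x')$ given by $s = (x,g,y'') \in S$ is $\theta(esf)$. We thus get an
equivalence $\theta\colon \sG(S) \to \sC_1$. The idempotents $\rho(e)$ and $E_{xx}$ generate the same right ideal of
$R[\sJ]^+$, and $\theta(a) = \rho(a)E_{x'x'}$. It follows that $\rho_* \circ \mu_S$ is the composite of the equivalences
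$KH(R[\sG(S)]) \to KH(R[\sC_1]) \to KH(R[\sJ])$. This proves (A).
\end{proof}

\subsection{The final step}

\begin{lem}\label{lem:ideal}
Let $I$ be a non-empty ideal in a semigroup with zero $S$, and suppose that $I$ has property {\rm (A)}.
Then $S$ has this property if and only if $S/I$ has it. The same holds for {\rm (B)}.
\end{lem}
\begin{proof}
We have $R_0[S/I] = R_0[S]/R_0[I]$. The assertion on (B) follows from the long exact sequences given by
Proposition~\ref{prop:exc}. For (A), we note that $\sG(S) = \sG(I) \amalg \sG(S/I)$. The maps $\mu$ thus send a split short exact
sequence to the sequence
\[
KH_*(R_0[I]) \to KH_*(R_0[S]) \to KH_*(R_0[S/I]).
\]
If $\mu_{S/I}$ is an equivalence, the second arrow is surjective in all degrees. If $\mu_I$ and $\mu_S$ are equivalences, the
first arrow is injective in all degrees. In either case the sequence is short exact, and the five lemma applies.
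\end{proof}

\vskip .3cm

{\bf Proof of Theorems~\ref{thm:MT-1} and~\ref{thm:MT-2}:}
We argue for (A), and at the same time for (B) when the structure groups satisfy $(\ast)$.
Let $N$ be as in Definition~\ref{defn:adm}, and let $N_0$ be $N$ with a zero adjoined. By Proposition~\ref{prop:layer},
Lemma~\ref{lem:ideal} and induction along the chain of ideals, $N_0$ has the property. So does $I \cup \{0\}$ for every ideal
$I \subset N$, because the chain $(I \cap I_a)$ has layers contained in those of $N$. If $I$ is non-empty, it follows that
the semigroup with zero $N/I$ has the property. Adjoining a new zero to $N/I$ adds one layer, over the trivial group.
We conclude that $M_0$ has the property for every admissible monoid $M$.

We have $R_0[M_0] = R[M]$, and $\sG(M_0)$ is equivalent to the disjoint union of the groups $G_e$. So (A) is
Theorem~\ref{thm:MT-2}. By (B), we have $K_i(R[M]) \cong KH_i(R[M])$ for $i \le j$, and this group is zero for $i < -d$.
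Each $G_e$ is trivial or embeds in a structure group via $\theta$. Hence $K_j(R[G_e]) \cong KH_j(R[G_e])$ as well.
For $d \ge 1$, we have $j = -d$, and the description of $K_{-d}(R[M])$ follows from Theorem~\ref{thm:MT-2} and
Proposition~\ref{prop:cat}(3). The assertion for regular rings is the case in which $d$ is replaced by $0$.
$\hfill \square$

\section{Higher $K$-theory and the cyclic nerve}\label{sec:higher}
This section is devoted to Theorem~\ref{thm:MT-3}. From now on, $R$ is regular, $G$ is a Farrell--Jones group, and the
orders of the finite subgroups of $G$ are invertible in $R$. For every finite-by-cyclic $V \subset G$, the ring $R[V]$ is then
regular Noetherian, so that $\Knil(R[V]) = 0$. The same is true for the rings $R[W_+]$ of \S~\ref{sec:cond}.
By \eqref{eqn:nil} and Lemma~\ref{lem:blocks}, the natural map
\begin{equation}\label{eqn:nil-reg}
\Knil(R[P^\circ/V]) \to \wt{K}(P/V)
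\end{equation}
is an equivalence for every $V$-preorder $P$.

\subsection{Two cyclic sets}\label{sec:nerve}
Let $H$ be a group and $P$ an $H$-preorder. Let $EP$ be the simplicial set whose $n$-simplices are all tuples
$(x_0, \ldots, x_n)$ in $P$. It is contractible if $P$ is non-empty. For $g \in H$, we define simplicial subsets
$X_g(P) \subset \Xsn_g(P) \subset EP$ by the conditions
\begin{align*}
X_g(P)&: \quad x_0 \le x_1 \le \cdots \le x_n \le gx_0, \\
\Xsn_g(P)&: \quad x_a \le g^kx_b \ \mbox{ for all } a, b \mbox{ and all } k \gg 0.
\end{align*}
The group $H$ acts freely on the pairs $(g; x_\bullet)$ by $h(g;x_\bullet) = (hgh^{-1}; hx_\bullet)$. We put
\[
\Ncy(P/H) = \Big(\coprod_{g \in H} X_g(P)\Big)/H, \qquad \Nsn(P/H) = \Big(\coprod_{g \in H} \Xsn_g(P)\Big)/H.
\]
These are cyclic sets, with cyclic operator $(g;x_\bullet) \mapsto (g; g^{-1}x_n, x_0, \ldots, x_{n-1})$. The first is the usual
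cyclic nerve of $P/H$. We let $Y(P/H) = |\Nsn(P/H)|/|\Ncy(P/H)|$. For the preorder \eqref{eqn:div}, we recover the objects of the
introduction by putting $g_a = x_a^{-1}x_{a+1}$, where $x_{n+1} = gx_0$.

Both cyclic sets are stable under the power maps
$(g;x_\bullet) \mapsto (g^p; x_\bullet, gx_\bullet, \ldots, g^{p-1}x_\bullet)$, which land in the $C_p$-fixed points of the edgewise
subdivision. These maps make the suspension spectra of $|\Ncy|_+$, $|\Nsn|_+$ and $Y$ into cyclotomic spectra, functorially
(see \cite[\S~IV.3]{NS}). We shall use the standard natural equivalence of cyclotomic spectra
\[
\THH(R[\sC]) \simeq \THH(R) \otimes |\Ncy(\sC)|_+
\]
for a small category $\sC$ (see \cite{HM} and \cite[Lemma~IV.3.1]{NS}; the case of several objects is the same). We write
$\Phi(Y) = \Sigma^{-1}\TC(\THH(R) \otimes Y)$.

\begin{lem}\label{lem:Y-descent}
For a $G$-preorder $P$, the map $\hocolim_{\Or(G)} Y(P/V) \to Y(P/G)$ is an equivalence.
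\end{lem}
\begin{proof}
For a $G$-set $T$, we have $X_g(P \times T) = X_g(P) \times T^g$. The same holds for $\Xsn_g$, because a point fixed by $g^k$ for all
$k \gg 0$ is fixed by $g$. The $G$-space $\mathcal{E} = \hocolim_{T \in \Or(G)} T$ is the classifying space for the family of
finite-by-cyclic subgroups \cite{DL}. In particular, $\mathcal{E}^g$ is contractible for all $g$. The homotopy colimit of the
$|\Ncy(P/V)|$ is $(\coprod_g |X_g(P)| \times \mathcal{E}^g)/G$. Since $G$ acts freely on $\coprod_g X_g(P)$, its projection to
$|\Ncy(P/G)|$ is an equivalence. The same argument applies to $\Nsn$.
\end{proof}

\begin{lem}\label{lem:local}
Let $V$ be finite-by-cyclic and $P$ a $V$-preorder. Then $\Nsn(P/V) = \coprod \Nsn(Q/W)$ and
$\Ncy(P/V) = \coprod \Ncy(Q/W)$, where $Q$ runs through the orbits of blocks. For $g \in W$, the following hold.
\begin{enumerate}
\item If $Q$ is a ray and $\deg g > 0$, then $\Xsn_g(Q) = EQ$, and $gx \not\sim x$ for all $x \in Q$.
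\item In all other cases, $\Xsn_g(Q) = X_g(Q) = X_g(Q^\sim)$.
\end{enumerate}
\end{lem}
\begin{proof}
For a simplex of $\Xsn_g(P)$, we have $g^{-k}x_b \le x_a \le g^kx_b$ for all $a, b$ and all $k \gg 0$. So all $x_a$ and all these $g^{-k}x_b$ lie in one
block $Q$. Two consecutive powers of $g$ stabilize $Q$, hence $g \in W$. This proves the first assertion. Part (1) follows from the definition
of a ray. Part (2) is clear if $Q$ is a $\sim$-class. If $Q$ is a ray and $\deg g < 0$, the three sets are empty. If $\deg g = 0$, then $g$ has finite
order, and a simplex of $\Xsn_g(Q)$ satisfies $x_a \le g^kx_b$ for all $k \in \Z$. It therefore lies in $X_g(Q^\sim)$.
\end{proof}

We let $\Nsn_{>0}(P/V)$ and $\Ncy_{>0}(P/V)$ be the parts which belong to case (1). They consist of the simplices of $\Nsn$ and $\Ncy$ with
$gx_0 \not\sim x_0$. By the lemma, $Y(P/V)$ is the cofiber of $|\Ncy_{>0}|_+ \to |\Nsn_{>0}|_+$.

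We say that a preorder {\it has joins} if any two points have a least upper bound $x \vee y$. It is unique up to $\sim$, and we choose one for each pair.

\begin{lem}\label{lem:joins}
If a ray $Q$ has joins, then $|\Ncy_{>0}(Q/W)| \to |\Nsn_{>0}(Q/W)|$ is an equivalence.
\end{lem}
\begin{proof}
Since $W$ acts freely, we have to show that $X_g(Q)$ is contractible when $\deg g > 0$. Choose $x \in Q$ and $n \ge 1$ with $x \le g^nx$. Then
$y = x \vee gx \vee \cdots \vee g^{n-1}x$ satisfies $y \le gy$. Hence $X_g(Q)$ contains the vertices $y_k = g^ky$ for $k \in \Z$.

Joining each vertex with $y_k$ defines a simplicial map $f_k\colon X_g(Q) \to X_g(Q)$. The maps $f_k$ and $f_{k+1}$ are homotopic, because the prism simplices
\[
(x_0 \vee y_k, \ldots, x_a \vee y_k, \, x_a \vee y_{k+1}, \ldots, x_n \vee y_{k+1})
\]
lie in $X_g(Q)$. Indeed, $x_n \vee y_{k+1} \le gx_0 \vee gy_k \sim g(x_0 \vee y_k)$. In the same way, two simplicial maps to $X_g(Q)$ are homotopic if
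their values on each vertex are related by $\sim$.

Let $Z$ be a finite subcomplex of $X_g(Q)$. For every vertex $x'$ of $Z$, we have $f_k(x') \sim x'$ when $k \ll 0$, and $f_k(x') \sim y_k$ when
$k \gg 0$. So the inclusion of $Z$ is null-homotopic, which proves the lemma.
\end{proof}

\subsection{The trace map}\label{sec:trace}
The ray $\ov{Q}$ depends on a choice. In order to get a natural map, we shall compare $P/V$ with a groupoid instead.

Let $V \subset G$ be finite-by-cyclic and $P$ a $V$-preorder. We let $\wh{P}$ be the set $P$ with the preorder in which $x \le y$ whenever $x$ and $y$ lie
in one block. Then $\wh{P}/V$ is a groupoid whose vertex groups are subgroups of $V$. Hence $\Knil(R[\wh{P}/V]) = 0$.

By Lemma~\ref{lem:local}, $\Nsn_{>0}(P/V)$ is a union of components of $\Ncy(\wh{P}/V)$, and it meets $\Ncy(P^\circ/V)$ in $\Ncy_{>0}(P/V)$. Both
it and its complement are stable under the power maps, which preserve the block and the sign of the degree. Let us write
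$T(Z) = \TC(\THH(R) \otimes |Z|_+)$. The map $\Knil \to K \to \TC$, followed by the projection to these components, yields a commutative square
\begin{equation}\label{eqn:square}
\xymatrix@C1.5pc{
\Knil(R[P^\circ/V]) \ar[r] \ar[d] & T(\Ncy_{>0}(P/V)) \ar[d] \\
\Knil(R[\wh{P}/V]) \ar[r] & T(\Nsn_{>0}(P/V)).}
\end{equation}
Taking vertical fibers and using \eqref{eqn:nil-reg}, we get a map
\[
\tau_{P/V}\colon \wt{K}(P/V) \to \Phi(Y(P/V)).
\]

Whether a simplex $(g;x_\bullet)$ of $\Ncy(\wh{P}/V)$ lies in $\Nsn_{>0}$ depends only on the order relations among the points $g^kx_a$.
Therefore the projections, and hence $\tau_{P/V}$, are natural for inclusions of $V$-stable subsets of $P$. For the same reason, they are natural in
$G/V \in \Or(G)$ when $P$ is a $G$-preorder.

\begin{prop}\label{prop:finite}
If $P$ has finitely many $V$-orbits, then $\tau_{P/V}$ is an equivalence.
\end{prop}
\begin{proof}
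The square \eqref{eqn:square} is a finite direct sum over the orbits of blocks, and a $\sim$-class contributes zero. We can therefore assume that $P = Q$ is a
finite ray and $V = W$. The rays $Q$ and $\ov{Q}$ have the same $\wh{Q}$ and the same $\Nsn_{>0}$. So \eqref{eqn:square} is the outer square of
\[
\xymatrix@C1.5pc@R1.5pc{
\Knil(R[Q/W]) \ar[r] \ar[d] & T(\Ncy_{>0}(Q/W)) \ar[d] \\
\Knil(R[\ov{Q}/W]) \ar[r] \ar[d] & T(\Ncy_{>0}(\ov{Q}/W)) \ar[d] \\
\Knil(R[\wh{Q}/W]) \ar[r] & T(\Nsn_{>0}(Q/W)).}
\]

Since $\Ncy(Q/W) = \Ncy(Q^\sim/W) \amalg \Ncy_{>0}(Q/W)$, the equivalence \eqref{eqn:nil-reg} identifies the top row with the trace
$\wt{K}(Q/W) \to \wt{\TC}(Q/W)$. The same holds for the middle row, with $\ov{Q}$ in place of $Q$. The upper square is thus homotopy Cartesian by
Proposition~\ref{prop:ray}(2). In the lower square, both spectra on the left vanish by regularity. The right vertical arrow is an equivalence by
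Lemma~\ref{lem:joins}, as the total preorder $\ov{Q}$ has joins. It follows that the outer square is homotopy Cartesian.
\end{proof}

\vskip .3cm

{\bf Proof of Theorem~\ref{thm:MT-3}:}
Let $P$ be the preorder \eqref{eqn:div}. Using Lemma~\ref{lem:descent}, we define $\tau$ as the composite
\[
\wt{K}(R[M]) \simeq \hocolim_{\Or(G)} \wt{K}(P/V) \to \hocolim_{\Or(G)} \Phi(Y(P/V)) \to \Phi(Y(M)).
\]
For each $V$, the set $P$ is the directed union of its subsets $P'$ which consist of finitely many $V$-orbits. Both $\wt{K}$ and $Y$ commute with this union.

By \cite[\S~2.2]{CMM}, the functor $\TC/p$ commutes with all colimits of connective cyclotomic spectra. Proposition~\ref{prop:finite} therefore implies that
each $\tau_{P/V}$ is an equivalence modulo $p$. By Lemma~\ref{lem:Y-descent}, so is the last arrow above. This proves the first assertion.

Now let $\Q \subset R$, so that $\THH(R) = {\rm HH}(R/\Q)$. Put $B = \THH(R) \otimes Y(P'/V)$, where $P'$ is any $V$-preorder. As $B$ is rational, we have
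$B^{tC_p} = 0$ for all $p$, and hence $\TC(B) = B^{hS^1}$. We claim that $B^{tS^1} = 0$.

The space $Y(P'/V)$ is a wedge indexed by the orbits of rays $Q$ and the degrees $n = \deg g > 0$. The height defines a functor $\wh{Q}/W \to \Z$. It maps the
degree $n$ part of $|\Nsn(Q/W)|$ equivariantly to the $n$-th component of $|\Ncy(\Z)|$, which is equivalent to $S^1/C_n$. Thus $B$ is a direct sum of spectra induced
from finite subgroups of $S^1$. A rational spectrum with an action of a finite group is a retract of one induced from the trivial group. So $B$ is a retract of a
spectrum induced from the trivial group, and the claim follows.

The norm map now gives a natural equivalence $B_{hS^1} \simeq \Phi(Y(P'/V))$. Homotopy orbits commute with colimits. Hence each $\tau_{P/V}$ is an equivalence by
Proposition~\ref{prop:finite}, and Lemma~\ref{lem:Y-descent} yields
\[
\wt{K}(R[M]) \simeq \hocolim_{\Or(G)} \big({\rm HH}(R/\Q) \otimes Y(P/V)\big)_{hS^1} \simeq \big({\rm HH}(R/\Q) \otimes Y(M)\big)_{hS^1}.
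\]
The last formula of the theorem is the case $R = \Q$.
$\hfill \square$

\begin{remk}\label{remk:rational}
By \eqref{eqn:nil-reg} and Lemma~\ref{lem:descent}, we have $\wt{K}(R[M]) \simeq \Knil(R[M])$. The groups $NK_*$ commute with the inversion of integers \cite{W81}.
It follows that $\wt{K}(R[M]) \otimes \Q \simeq \wt{K}((R \otimes \Q)[M])$. So Theorem~\ref{thm:MT-3} describes the rationalization and all $p$-completions of $\wt{K}(R[M])$.
\end{remk}

\section{$K_0$ and right LCM monoids}\label{sec:appl}
We now deduce Theorems~\ref{thm:MT-4} and~\ref{thm:MT-5}. In both proofs, $P$ is the preorder \eqref{eqn:div}.

\subsection{The Gubeladze--Swan theorem}\leavevmode

\vskip .2cm

{\bf Proof of Theorem~\ref{thm:MT-4}:}
It is clear that (1) implies (2). Assume (2). Then $\wt{K}_0(\Q[M]) = 0$, so Theorem~\ref{thm:MT-3} shows that every component of $\Nsn(M)$ meets $\Ncy(M)$.
Let $g \in sn(M)$. Then $1$ is a vertex of $\Xsn_g(P)$. By lifting a path along the covering $\coprod_h \Xsn_h(P) \to \Nsn(M)$, we connect $1$ to a vertex $y$ of $X_g(P)$.
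The condition that $(x,x')$ be an edge of $\Xsn_g(P)$ is symmetric and transitive. Hence $1 \le g^ky$ and $y \le g^k$ for some $k \ge 0$. The element $a = g^ky$ lies in $M$,
and so do $a^{-1}ga = y^{-1}gy$ and $a^{-1}g^{2k} = y^{-1}g^k$. This proves (3).

Assume (3). Let $V \subset G$ be cyclic and let $Q$ be a block of $P$ which is a ray. Its stabilizer $W$ is generated by an element $w$ of degree one. For $x \in Q$, the
element $g = x^{-1}wx$ lies in $sn(M)$. Choose $a$ and $k$ as in (3), and put $y = xa$. Then $x \le y \le w^kx$, so that $y \in Q$. Also $y \le wy$, because $y^{-1}wy = a^{-1}ga$.

We apply Proposition~\ref{prop:ray}(3) and (4) to the finite rays in $Q$ which contain $y$. This shows that $\wt{K}(Q/W)$ is $1$-connective. By \eqref{eqn:sum} and
Lemma~\ref{lem:descent}, so is $\wt{K}(R[M])$. Finally, $K_0(R[U(M)]) \cong K_0(R)$ by Proposition~\ref{prop:cat}(3) with $d = 0$. This proves (1).
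$\hfill \square$

\begin{exm}\label{exm:Heis}
Let $G = \Z^3$ be the Heisenberg group, with product $(a,b,c)(a',b',c') = (a+a', b+b', c+c'+ab')$. The elements $x = (1,0,0)$ and $y = (0,1,0)$ generate the monoid
\[
M = \{(a,b,c) \mid a, b \ge 0, \ 0 \le c \le ab\}.
\]
For $g = (a,b,c)$, we have $g^k = (ka, kb, kc + \binom{k}{2}ab)$. Hence $sn(M)$ consists of $M$ and of all $g$ with $a, b > 0$. In particular, $sn(M) \neq M$.

Let $a, b > 0$. Then $m^{-1}g^km' \in M$ for any $m, m' \in G$ and all $k \gg 0$. Conjugation by $x^uy^v \in M$ adds $av - bu$ to $c$, so we can move $c$ into the interval
$[0, \gcd(a,b))$. Thus (3) of Theorem~\ref{thm:MT-4} holds, and $K_0(R[M]) \cong K_0(R)$ for every regular ring $R$.

On the other hand, $K_1(\Q[M]) \neq K_1(\Q)$. To see this, take $g = xy$. We have $\Xsn_g = EG$, so the component of $g$ in $|\Nsn(M)|$ is the classifying space of its centralizer
$\langle g \rangle \times \Z$. Its space of homotopy orbits under $S^1$ is $B\Z$. The part of $|\Ncy(M)|$ in this component is the rotation orbit of the word $(x,y)$, which is a free orbit.
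By Theorem~\ref{thm:MT-3}, this component contributes a summand $\Q$ to $\wt{K}_1(\Q[M])$.
\end{exm}

\subsection{Homotopy invariance}\leavevmode

\vskip .2cm

{\bf Proof of Theorem~\ref{thm:MT-5}:}
Let $V \subset G$ be finite-by-cyclic and let $Q$ be a block of $P$ which is a ray. By \eqref{eqn:sum} and Lemma~\ref{lem:descent}, it suffices to show that $\wt{K}(Q/W) = 0$.

We first check that $Q$ has joins. Two points $x, y \in Q$ lie between $u$ and $wu$ for some $u \in Q$ and $w \in W$. The set $u^{-1}xM \cap u^{-1}yM$ is then non-empty, so it
is $cM$ for some $c \in M$. The point $uc$ is a least upper bound of $x$ and $y$ in $P$. It lies in $Q$, because $u \le uc \le wu$.

Next, let $Q_1 \subset Q$ be a finite ray. We choose $n \ge 1$ such that $x \le y$ for all $x, y \in Q_1$ with $h(y) - h(x) \ge n$. The join of a non-empty finite subset of $Q_1$ is
then the join of a subset on which $h$ varies by less than $n$. There are only finitely many such subsets modulo $W$. By adding the orbit of one join for each of them, we enlarge $Q_1$ to
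a finite ray $Q_2 \subset Q$ which has joins.

By Proposition~\ref{prop:finite} and Lemma~\ref{lem:joins}, we have $\wt{K}(Q_2/W) = 0$. Since $Q$ is the directed union of these rays $Q_2$, we get $\wt{K}(Q/W) = 0$, as required.
$\hfill \square$

\end{document}
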